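\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sphere{\mathbb{S}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Which cones are stable under mean curvature flow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the cones that are stable under mean curvature flow, without rescaling, with respect to arbitrarily large perturbations vanishing at infinity. The cones need not be graphical, mean convex or regular, and the flows may pass through singularities. Stability is equivalent to Lipschitz dependence on the initial set, and in every dimension it forces the expander coming out of the cone to be smooth. A Lipschitz cone is stable exactly when this expander is smooth and the first eigenvalue of its Jacobi operator exceeds $\frac12$. As a consequence, a mean convex Lipschitz cone is stable from its mean convex side unless it is singular and area-minimizing on that side.
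\end{abstract}

\maketitle

\section{Introduction}

We consider mean curvature flow in $\R^{n+1}$, $n\ge2$, in its level set form
\begin{equation}\label{lsf}
\dot u=|Du|\,\dv\left(\frac{Du}{|Du|}\right),
\end{equation}
and write $F_t(X)$ for the evolution of a closed set $X$. Let $K\subsetneq\R^{n+1}$ be a closed cone with vertex $0$. We assume throughout that $G:=F_1(K)$ is not empty, and set
\[
\Omega:=\R^{n+1}\setminus G,\qquad \Sigma:=\partial G.
\]
By uniqueness, $F_t(K)=G_t:=\sqrt t\,G$. We also write $\Omega_t=\sqrt t\,\Omega$ and $\Sigma_t=\sqrt t\,\Sigma$. Outside a singular set of dimension at most $n-7$, $\Sigma$ is a smooth expander, $\vec H=\frac12x^\perp$; see Appendix \ref{app}.

A \emph{perturbation} of $K$ is any closed set $X$ with
\begin{equation}\label{close}
\sup_{x\in X\setminus B_r}\dist(x,K)\to0\quad\text{as}\quad r\to\infty.
\end{equation}
We call $K$ \emph{stable} if every perturbation satisfies
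\[
\delta_X(t):=\sup_{x\in F_t(X)}\dist(x,G_t)\to0\quad\text{as}\quad t\to\infty.
\]
If $X\supset K$, then $\delta_X(t)$ is the Hausdorff distance between the two flows. No rescaling is involved.

Clutterbuck and Schn\"urer \cite{CS} proved stability, for graphical perturbations, of a class of smooth graphical mean convex cones. Our main result, Theorem \ref{main}, characterizes stability among all closed cones. In the mean convex case it gives the following.

\begin{theorem}\label{mc thm}
Let $K$ be a Lipschitz cone with mean convex complement, and let $\partial K\cap\Sphere^n$ be connected. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item $K$ is stable.
\item $\partial K$ is a non-flat minimal cone, smooth outside the origin, and $K$ minimizes perimeter among its compactly supported enlargements.
\end{enumerate}
In particular, $K$ is always stable if $n\le6$.
\end{theorem}

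\begin{definition}\label{def}
We write $X^s=\{\dist(\cdot,X)\le s\}$.
\begin{enumerate}[(i)]
\item $K\neq\{0\}$ is a \emph{Lipschitz cone} if, near each point of $\partial K\setminus\{0\}$, it is a rotated subgraph of a Lipschitz function. It is a \emph{smooth cone} if these functions can be taken smooth.
\item $K$ has \emph{mean convex complement} if the constant family $t\mapsto K$ is a weak set flow. For smooth cones this just says that $\vec H$ points weakly out of $K$ on $\partial K\setminus\{0\}$; see Section \ref{mc sec}.
\item $K$ is \emph{stable after rescaling} if for every $\epsilon>0$ there is $s>0$ with $F_1(K^s)\subset G^\epsilon$.
\item A smooth $\Sigma$ has a \emph{uniform collar} if there is $r_0>0$ such that $B_{r_0}(y+r_0\nu)\subset\Omega$ for all $y\in\Sigma$ and all unit normals $\nu$ at $y$ that point into $\Omega$.
\end{enumerate}
\end{definition}

On the regular part of $\Sigma$ we use the operators
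\[
\cL_0=\Delta+\tfrac12\langle x,\nabla\,\cdot\,\rangle,\qquad \cL=\cL_0+|A|^2 .
\]

\begin{theorem}\label{main}
For every closed cone $K$ the following are equivalent.
\begin{enumerate}[(a)]
\item $K$ is stable.
\item There are $L\ge1$ and $s_0>0$ such that $F_1(K^s)\subset G^{Ls}$ for $0<s\le s_0$.
\item $K$ is stable after rescaling, $\Sigma$ is smooth with a uniform collar, and there is a smooth function $\psi$ on $\Sigma$ with
\[
\cL\psi\le0,\qquad 0<\inf\psi\le\sup\psi<\infty.
\]
\end{enumerate}
In this case $\Sigma$ has bounded curvature.
\end{theorem}

For Lipschitz cones, condition (c) reduces to smoothness and the sign of
\[
\lambda(\Sigma):=\inf_{0\ne f\in C^\infty_c(\Sigma)}
\frac{\int_\Sigma(|\nabla f|^2-|A|^2f^2)\,e^{|x|^2/4}}{\int_\Sigma f^2\,e^{|x|^2/4}} .
\]

\begin{theorem}\label{lip thm}
Let $K$ be a Lipschitz cone.
\begin{enumerate}[(i)]
\item $K$ is stable if and only if $\Sigma$ is smooth and $\lambda(\Sigma)>0$.
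\item If $\Sigma$ is smooth, $\mu>\lambda(\Sigma)$ and $X=K\cup\overline{B_1}$, then $\delta_X(t)\ge c\,t^{-\mu}$ for some $c>0$ and all large $t$.
\item If $K$ and $\Sigma$ are smooth, $0<\mu<\lambda(\Sigma)$ and $\dist(x,K)=O(|x|^{-2\mu})$ for $x\in X$, then $\delta_X(t)=O(t^{-\mu})$.
\end{enumerate}
\end{theorem}

Thus for a smooth stable cone, adding a ball produces an error $t^{-\lambda(\Sigma)+o(1)}$. The Jacobi operator of the expander functional $\int e^{|x|^2/4}$ is $\cL-\frac12$. Variational stability of $\Sigma$, which always holds, therefore only says $\lambda(\Sigma)\ge-\frac12$. The gap between the two thresholds is real.

\begin{theorem}\label{ex thm}
Let $K_a=\{(x',z)\in\R^n\times\R:|z|\ge a|x'|\}$. There are $0<a_1<a_*<\infty$ such that no closed cone $K$ with $K_{a_*}\subset K\subset K_{a_1}$ is stable. The expander of $K_{a_*}$ is smooth and has $\lambda=-\frac12$.
\end{theorem}

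Our notion of stability is one-sided because a cone may have several evolutions \cite{AIC}. Two-sided statements follow by considering also the closure $K'$ of the complement. For example, let $K$ be a stable Lipschitz cone with $F_1(K)\cap F_1(K')=\Sigma$, so that the flow out of $\partial K$ is unique. Then $\partial F_1(K')=\Sigma$, and $K'$ is stable by Theorem \ref{lip thm}. Hence every weak set flow that starts from a perturbation of $\partial K$ approaches $\Sigma_t$ uniformly.

If $\partial K$ is a Lipschitz graph, then $K^s\subset K+Cs\,e_{n+1}$. So (b) holds on both sides, and we recover the convergence in \cite[Theorem 1.3]{CS}. For graphs that are not Lipschitz, our distance differs from the vertical distance used in \cite{CS}, and we make no claim about the latter. The Simons cone falls under case (ii) of Theorem \ref{mc thm}. Its instability is visible from the static leaves of the Hardt--Simon foliation \cite{HS}; the theorem says that minimizing cones are the only obstruction.

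Convergence of graphs to expanders after rescaling goes back to Ecker and Huisken \cite{EH89} and Stavrou \cite{St}. Guo \cite{Guo} studies such convergence for flows with a conical end. Cesaroni, Kr\"oner and Novaga \cite{CKN} extended \cite{CS} to anisotropic flows of Lipschitz graphs near mean convex cones. Lambert and Schn\"urer \cite{LS} distinguish several notions of stability for expanders and study instability in expander coordinates. We know of no earlier necessary and sufficient condition for stability without rescaling.

For smooth cones and $n\le6$, the regularity of $\Sigma$ is known from work of Ilmanen \cite{Ilm} and of Chodosh, Choi, Mantoulidis and Schulze \cite[Theorem 8.21]{CCMS}; see also \cite{White00,BCW}. Smooth mean convex expanders in non-minimizing mean convex cones were constructed by Ding \cite{Ding} and by Z.~Wang \cite{Wang}. Barriers made from Jacobi fields and eigenfunctions of $\Sigma$ were used by Chodosh, Daniels-Holgate and Schulze \cite{CDHS} for the short-time problem at a conical singularity.

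The proof of Theorem \ref{main} has three parts. In Section \ref{lip dep sec}, a uniform boundedness argument turns the qualitative property (a) into the estimate (b). In Section \ref{reg sec} we differentiate the flow of $K^s$ at $s=0$. By (b), this gives a Jacobi supersolution between two positive constants. Such a function cannot live on a singular minimal cone, so $\Sigma$ is smooth. It then plays the role that $\langle\nu,e_{n+1}\rangle$ plays for graphs, and yields curvature bounds. Section \ref{barr sec} builds barriers from it and closes the circle. Theorems \ref{lip thm}, \ref{mc thm} and \ref{ex thm} are proved in Sections \ref{lip sec}, \ref{mc sec} and \ref{ex sec}. The appendix contains the partial regularity of $\Sigma$ for arbitrary closed cones.

\section{Lipschitz Dependence}\label{lip dep sec}

We recall the facts about level set flow that we use; see \cite{CGG,ES,AS,HW}. For $1$-Lipschitz initial data, \eqref{lsf} has a unique viscosity solution that is $1$-Lipschitz in space. It moves by at most $\sqrt{2nt}$ in time $t$. It depends monotonically on the data, and continuously with respect to locally uniform convergence. Its closed sublevel and superlevel sets evolve by $F_t$.

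For smooth $f$ with $Df\ne0$ put
\[
Pf=\dot f-\tr_{Df^\perp}D^2f .
\]
A closed set $Z\subset\R^{n+1}\times[t_0,\infty)$, with slices $Z_t$, is a \emph{weak set flow} if each point $(x_1,t_1)\in Z$ with $t_1>t_0$ has two properties:
\begin{itemize}
\item it is a limit of points of $Z$ at earlier times;
\item $Pf(x_1,t_1)\ge0$ whenever $f|_{Z\cap\{t\le t_1\}}$ has a local maximum there and $Df(x_1,t_1)\ne0$.
\end{itemize}
The level set flow is the largest weak set flow with given initial set. We often use the following consequence of the two properties. Suppose that $f<0$ on $Z$ near $(x_1,t_1)$ for $t<t_1$, while $f(x_1,t_1)\ge0$ and $Df(x_1,t_1)\neq0$. Then $f=0$ and $Pf\ge0$ at $(x_1,t_1)$. We call such a point a \emph{first contact}.

From now on $u$ is the solution of \eqref{lsf} with $u(\cdot,0)=\dist(\cdot,K)$, and $d(\cdot,t)=\dist(\cdot,G_t)$. Then $F_t(K^s)=\{u(\cdot,t)\le s\}$ and $u\le d$. By scaling, condition (b) says
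\begin{equation}\label{nondeg}
d\le Lu\quad\text{wherever}\quad u\le s_0\sqrt t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, 1st part: (a) implies (b)]
If (b) fails, there are $0<s_j\le j^{-2}$ with $F_1(K^{s_j})\not\subset G^{js_j}$. Dilate by $(js_j)^{-1}$. This gives times $t_j\ge j^2$ and points $x_j$ with
\[
u(x_j,t_j)\le1/j,\qquad d(x_j,t_j)>1 .
\]
As $R\to\infty$, the distance function of $K\cap\overline{B_R}$ converges locally uniformly to that of $K$. So there are $R_j$ such that $x_j\in F_{t_j}(X_j)$ for $X_j=(K\cap\overline{B_{R_j}})^{2/j}$.

The set $X=K\cup\bigcup_jX_j$ is closed. It satisfies \eqref{close}, because each $X_j$ is bounded and lies in $K^{2/j}$. But $\delta_X(t_j)>1$ for all $j$, so $K$ is not stable.
\end{proof}

For a function $w$ on a smooth mean curvature flow, let $\partial_tw$ be its derivative along the normal motion, and put
\[
Jw=(\partial_t-\Delta-|A|^2)w .
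\]
On the regular part of $\Sigma_t$ we have
\begin{equation}\label{scaling}
J\left(t^{-\mu}\phi(y/\sqrt t)\right)=-t^{-\mu-1}\big((\cL+\mu)\phi\big)(y/\sqrt t).
\end{equation}

\begin{lemma}\label{expand}
Let $r$ be the signed distance to a sheet of a smooth mean curvature flow, $\pi$ the nearest point projection, and $f=r-w\circ\pi$. Suppose that, at a given point and its projection,
\[
\tau|A|+\tau^2|\nabla A|\le C_0,\qquad |r|+\tau|\nabla w|+\tau^2|\nabla^2w|\le m ,
\]
where $\tau>0$ and $m/\tau$ is small in terms of $n$ and $C_0$. Then $Df\ne0$ and
\[
\big|Pf+Jw-|A|^2f\big|\le C(n,C_0)\,m^2\tau^{-3}.
\]
\end{lemma}

\begin{proof}
Scale so that $\tau=1$. In terms of the principal curvatures,
\[
\dot r-\Delta_{\R^{n+1}}r=\sum_i\frac{\kappa_i^2r}{1-\kappa_ir}=|A|^2r+O(m^2).
\]
The tangential part of $\dot\pi$ is $O(|r||\nabla H|)$, so the time derivative of $w\circ\pi$ is $\partial_tw+O(m^2)$. Its Euclidean Laplacian is $\Delta w+O(m^2)$. Finally, $Df=Dr+O(m)$, $D^2r(Dr,\cdot)=0$, $D^2(w\circ\pi)(Dr,Dr)=0$ and $D^2(w\circ\pi)=O(m)$. Hence $D^2f(Df,Df)=O(m^2)$. Adding these terms proves the claim.
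\end{proof}

\section{Regularity of Stable Cones}\label{reg sec}

\begin{lemma}\label{psi lem}
If (b) holds, then $\reg\Sigma$ carries a lower semicontinuous viscosity solution of $\cL\psi\le0$ with $1\le\psi\le L$.
\end{lemma}

\begin{proof}
Near a regular point choose a unit normal $\nu$ pointing into $\Omega$, and let
\[
h_s(y,t)=\min\{r\ge0:u(y+r\nu,t)\ge s\},\qquad y\in\Sigma_t .
\]
By $u\le d$ and \eqref{nondeg}, we have $s\le h_s\le Ls$ locally for small $s$. Each $h_s$ is lower semicontinuous. Define
\[
\psi(y,t)=\liminf_{s\to0,\ (y',t')\to(y,t)}h_s(y',t')/s\in[1,L].
\]
The scaling of $u$ gives $\psi(y,t)=\psi(y/\sqrt t,1)$.

Let $\varphi$ be smooth, and let $\psi-\varphi$ have a strict local minimum zero at $(y_0,t_0)$. Along a sequence $s\to0$, the function $h_s/s-\varphi$ has local minima at points $(y_s,t_s)\to(y_0,t_0)$, with values tending to zero. Put $f=r-s\varphi\circ\pi$. On the weak set flow $\{u\ge s\}$, the function $-f$ then has a local maximum at $(y_s+h_s\nu,t_s)$, where $f=o(s)$. So $Pf\le0$ there, and Lemma \ref{expand} gives $sJ\varphi\ge o(s)$. Hence $J\varphi(y_0,t_0)\ge0$.

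By \eqref{scaling}, $\psi(\cdot,1)$ is a supersolution for $\cL$. Where $\Omega$ lies on both sides of $\Sigma$, we take the minimum of the two functions.
\end{proof}

\begin{lemma}\label{smooth lem}
Let $U\subset\R^{n+1}$ be open. Suppose that $U\cap\reg\Sigma$ carries a lower semicontinuous viscosity solution of $\cL\psi\le0$ with $1\le\psi\le L$. Then $\Sigma$ is smooth in $U$, and $\psi$ can be replaced by a smooth solution of $\cL\psi=0$ with the same bounds. If $U=\R^{n+1}$, then $A$, this solution, and all their derivatives are bounded.
\end{lemma}

\begin{proof}
\emph{A smooth solution.} Since $\cL_0|x|^2=2n+|x|^2>0$, the manifold $\reg\Sigma$ has no compact components. On a smooth domain $D\Subset U\cap\reg\Sigma$, start from $\psi_0=1$ and solve
\[
\cL_0\psi_{k+1}=-|A|^2\psi_k\quad\text{in }D,\qquad\psi_{k+1}=1\quad\text{on }\partial D.
\]
By comparison, $1\le\psi_k\le\psi_{k+1}\le\psi$. Let $k\to\infty$, and then let $D$ exhaust $U\cap\reg\Sigma$. A subsequential limit is the desired solution, which we again call $\psi$.

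\emph{Smoothness.} Suppose that $\Sigma$ has a singular point in $U$. By Theorem \ref{struct} and the Schoen--Simon theorem recalled in the appendix, a tangent cone at this point is a singular stable minimal cone. Its singular set has dimension at most $n-7$. The convergence to its regular part is smooth, with finitely many sheets. Averaging $\psi$ over the sheets and passing to the limit, we obtain on this regular part a solution of
\begin{equation}\label{jac}
\Delta\psi+|A|^2\psi=0,\qquad1\le\psi\le L .
\end{equation}
The same argument applies to tangent cones of the cone. Dimension reduction therefore produces a solution of \eqref{jac} on the regular part of some $C\times\R^k$, where $C$ is a minimal hypercone of dimension at least $7$ whose only singular point is the vertex.

Fix a component of this regular part. Dilations and translations along $\R^k$ act cocompactly on it and preserve \eqref{jac}. Use them to move a minimizing sequence for $\psi$ into a compact set. In the limit we get a solution of \eqref{jac} that attains its infimum. It is superharmonic, hence constant, so $A=0$ on the component. Thus the link of $C$ is a union of disjoint equators. It is then a single equator, which contradicts the singularity of $C$.

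\emph{Curvature bounds.} We adapt the argument of \cite[Theorem 3.1]{EH91}. Regard $\psi$ as a solution of $J\psi=0$ on $\Sigma_t$. Put $\chi=(\psi^2-\frac12)^{1/2}$ and $\kappa=1/(2L^2)$. Then
\[
(\partial_t-\Delta)\chi=\frac{\psi^2}{\chi}|A|^2+\frac{|\nabla\chi|^2}{2\psi^2\chi}
\ge(1+\kappa)|A|^2\chi+\kappa\frac{|\nabla\chi|^2}{\chi}.
\]
Where $A\ne0$ we have $(\partial_t-\Delta)|A|\le|A|^3$. So $p=|A|/\chi$ satisfies
\[
(\partial_t-\Delta)p\le2\langle\nabla\log\chi,\nabla p\rangle-\kappa|\nabla\log\chi|^2p-\kappa|A|^2p
\le\frac{|\nabla p|^2}{\kappa p}-\frac\kappa2p^3 .
\]
Let $\eta=(t-\frac12)(1-|x-x_0|^2)_+$ for $\frac12\le t\le1$. On $\{\eta>0\}$, both $|\nabla\eta|$ and $|(\partial_t-\Delta)\eta|$ are bounded by $C(n)$. At a positive maximum of $\eta p$ we thus get $\eta^2p^2\le C(n,L)$. Hence $A$ is bounded on $\Sigma$. The derivative estimates of \cite[Theorem 3.4]{EH91}, and interior estimates for $J\psi=0$, give the rest.
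\end{proof}

Bounded curvature still allows two sheets of $\Sigma$ to approach each other at infinity across a thin layer of $\Omega$. We exclude this with a hyperboloid barrier of the kind used in \cite[Chapter 3]{Ecker}. It shows that a hole in a thin layer cannot close.

\begin{lemma}\label{collar lem}
If (b) holds, then $\Sigma$ has a uniform collar.
\end{lemma}

\begin{proof}
By Lemmas \ref{psi lem} and \ref{smooth lem}, $\Sigma$ is smooth and $|A|+|\nabla A|\le C$. For $y\in\Sigma_t$ and a unit normal $\nu$ pointing into $\Omega_t$, let $\ell=\inf\{r>0:y+r\nu\in\Sigma_t\}$. Nearby disjoint sheets of bounded curvature are almost parallel. So it suffices to bound $\ell$ from below at $t=1$.

Suppose that $\ell=\rho^2$ at some $(y_0,\nu_0)$, where $\rho$ is as small as we wish. Let $y(t)\in\Sigma_t$, $t\ge1$, move by mean curvature from $y_0$. Let $\nu(t)$ be the corresponding normal and $\ell(t)$ the corresponding length. Then $|\dot y|\le Ct^{-1/2}$ and $|\dot\nu|\le C$. We write $x=y(t)+\xi+z\nu(t)$ with $\xi\perp\nu(t)$.

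Fix a constant $\Lambda\ge1$. If $\rho$ is small and $\ell(t)\le\Lambda\rho^2$, then the sheets through $y(t)$ and $y(t)+\ell(t)\nu(t)$ are graphs over $\{|\xi|\le2\rho\}$. Their slopes are $O(\rho)$ and their heights are $O(\rho^2)$, with constants depending on $\Lambda$. Let $D_t$ be the closed region between these graphs. No further sheet enters $D_t$, since it would be trapped there and would cross the axis $\xi=0$. So the interior of $D_t$ lies in $\Omega_t$. The region depends continuously on $t$.

The case $\Lambda=1$ gives $C_1\ge1$, independent of $\rho$, such that $u\le d<s:=C_1\rho^2$ on $D_1$. Now fix $\Lambda=4LC_1+1$ and put
\[
f=\rho^2+nz^2-|\xi|^2=\rho^2+(n+1)z^2-|x-y(t)|^2 .
\]
We claim that for all $t\ge1$
\begin{equation}\label{hole}
\ell(t)<\Lambda\rho^2,\qquad u(\cdot,t)<s\quad\text{on }D_t\cap\{f\ge0\}.
\end{equation}

Otherwise there is a first time $t_1>1$ of failure, and at $t_1$ both inequalities hold weakly. At the midpoint of the axis we have $f>0$ and $d\ge\ell/4$. So \eqref{nondeg} gives $\ell(t_1)\le4Ls<\Lambda\rho^2$. Hence there is $x_1\in D_{t_1}$ with $f\ge0$ and $u=s$. It is an interior point of $D_{t_1}$, because $u=0$ on the sheets and $f<0$ on the lateral boundary. It is therefore a first contact of $f$ with the weak set flow $\{u\ge s\}$.

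At this point $|\xi|\ge\rho$ and $z=O(\rho^2)$. So the angle between $Df=2nz\nu-2\xi$ and $\nu^\perp$ is $O(\rho)$, and
\[
Pf=O(\rho)-\big(2(n+1)-2n+O(\rho^2)\big)<0 .
\]
This is a contradiction, and \eqref{hole} follows.

The points $y(t)/\sqrt t\in\Sigma$ remain bounded as $t\to\infty$. By \eqref{hole}, the value of $\ell$ at these points tends to zero. That is impossible, since $\Sigma$ is smooth and properly embedded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2nd part: (b) implies (c)]
Condition (b) contains stability after rescaling. The remaining assertions of (c), and the curvature bound, are Lemmas \ref{psi lem}, \ref{smooth lem} and \ref{collar lem}.
\end{proof}

\section{Barrier Construction}\label{barr sec}

In this section we assume (c). By Lemma \ref{smooth lem} we may suppose that $\cL\psi=0$ and $1\le\psi\le L$, and that $A$ and $\psi$ have bounded derivatives. Because of the collar, $d$ and the nearest point projection $\pi$ onto $\Sigma_t$ are smooth on $\{0<d<r_0\sqrt t\}$. There we abbreviate $w\circ\pi$ by $w$.

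\begin{lemma}\label{phi lem}
There are $\mu>0$ and a smooth $\phi>0$ on $\Sigma$ with $\phi\to0$ at infinity and
\[
(\cL+\mu)\phi\le0,\qquad|\nabla\phi|+|\nabla^2\phi|\le C\phi .
\]
In particular, $\lambda(\Sigma)\ge\mu>0$.
\end{lemma}

\begin{proof}
Let $\sigma=|x|^2$ and $b=\nabla\log\psi$, and choose $\beta\ge1$ with $|b|\le\beta$. Take a smooth function $k$ with $k'>0$ such that
\begin{itemize}
\item $k''=\beta^2k'$ for $\sigma\le64\beta^2$;
\item $k''\ge-k'/\sigma$ for all $\sigma>0$, with equality for large $\sigma$.
\end{itemize}
For $\phi=\psi e^{-\epsilon k(\sigma)}$ we find
\[
\frac{\cL\phi}{\phi}=-\epsilon\Big[k'\big(2n+\sigma+4\langle b,x\rangle\big)+4k''|x^\top|^2\Big]+4\epsilon^2(k')^2|x^\top|^2 .
\]
For $\sigma\le64\beta^2$ we use $4|\langle b,x\rangle|\le1+4\beta^2|x^\top|^2$, so the bracket is at least $k'$. For larger $\sigma$ it is at least $k'(2n-4+\sigma/2)$. Since $k'$ is a multiple of $1/\sigma$ near infinity, the bracket has a positive lower bound, and $(k')^2\sigma$ is bounded. A small $\epsilon>0$ therefore gives all the claims. The last one holds because a positive supersolution bounds the spectrum from below.
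\end{proof}

\begin{lemma}\label{comp lem}
For each $C_1$ there is $\epsilon_0\in(0,r_0)$ with the following property. Let $w>0$ be smooth on $\Sigma_t$ for $t\ge t_0>0$, with
\[
Jw\ge0,\qquad\sqrt t\,|\nabla w|+t|\nabla^2w|\le C_1w .
\]
Let $Z_t$, $t\ge t_0$, be a weak set flow such that, on $Z_t\setminus G_t$,
\[
d\le\epsilon_0\sqrt t,\qquad\min\{d,w\}\le\epsilon_0\sqrt{t_0}.
\]
If $d\le w$ on $Z_{t_0}\setminus G_{t_0}$, then $d\le2w$ on $Z_t\setminus G_t$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
By scaling, let $t_0=1$. Put $\Theta=t^\Lambda(1+|y|^2/t)^{1/2}$. It satisfies the same kind of derivative bounds as $w$. By \eqref{scaling} and the curvature bound, $J\Theta\ge\Theta/t$ if $\Lambda$ is large. For $\delta>0$ let
\[
W=(2-t^{-1/2})w+\delta\Theta,\qquad\text{so that}\qquad JW\ge\tfrac12t^{-3/2}w+\delta\Theta/t .
\]
On bounded time intervals, the part of $Z$ on which $d\ge W$ is compact, and it is empty at $t=1$. If it is not empty, then $f=d-W$ has a first contact with $Z$.

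At that point $W=d$. Hence $w\le\epsilon_0$ and $\delta\Theta\le\epsilon_0\sqrt t$, and so
\[
W^2\le8\epsilon_0w+2\epsilon_0\sqrt t\,\delta\Theta .
\]
Lemma \ref{expand} with $\tau=\sqrt t$ gives
\[
0\le Pf\le-\tfrac12t^{-3/2}w-\delta\Theta/t+Ct^{-3/2}W^2<0
\]
if $\epsilon_0$ is small. Thus $d<W$ on $Z$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 3rd part: (c) implies (b) and (a)]
Fix $C_1$ so that the derivative bounds in Lemma \ref{comp lem} hold for $\psi(y/\sqrt t)$ and for $t^{-\mu}\phi(y/\sqrt t)$. They then hold for all positive linear combinations.

First let $Z_t=F_t(K^1)=\sqrt t\,F_1(K^{1/\sqrt t})$. By stability after rescaling, there is $t_0$ such that $d\le\epsilon_0\sqrt t/L$ on $Z_t$ for $t\ge t_0$. Apply Lemma \ref{comp lem} with $w=\epsilon_0\sqrt{t_0}\,\psi/L$. It gives $d\le2\epsilon_0\sqrt{t_0}$ on $Z_t$ for $t\ge t_0$. After scaling, this is (b).

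Now let $X$ be any perturbation. Then $X\subset K^R$ for some $R$. By (b), $\delta_X(t)$ is bounded for large $t$. So we can choose a new $t_0$ with
\begin{equation}\label{t0}
\delta_X(t)\le\epsilon_0\sqrt{t_0}\quad\text{for all }t\ge t_0 .
\end{equation}
We claim that $d(x_j,t_0)\to0$ whenever $x_j\in F_{t_0}(X)$ and $|x_j|\to\infty$. Translate by $x_j$ the functions $\min\{\dist(\cdot,X),1\}$ and $\min\{\dist(\cdot,K),1\}$. Along a subsequence they converge locally uniformly to functions $v_X$ and $v_K$, and $v_X\ge v_K\ge0$ by \eqref{close}. The solution starting from $v_X$ vanishes at $(0,t_0)$. Hence so does the solution starting from $v_K$. This means $u(x_j,t_0)\to0$, and \eqref{nondeg} proves the claim.

Given $\epsilon>0$, there is therefore a constant $c_\epsilon$ such that
\[
w=\epsilon\,\psi(y/\sqrt t)+c_\epsilon t^{-\mu}\phi(y/\sqrt t)
\]
dominates $d$ on $F_{t_0}(X)\setminus G_{t_0}$. By \eqref{scaling}, $Jw\ge0$. By \eqref{t0}, Lemma \ref{comp lem} applies, however large $c_\epsilon$ is. We obtain $\limsup_{t\to\infty}\delta_X(t)\le2L\epsilon$. Hence $K$ is stable.
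\end{proof}

\section{Lipschitz Cones}\label{lip sec}

Let $K$ be a Lipschitz cone. Comparison with spheres shows that $\Sigma_t$ lies within distance $\sqrt{2nt}$ of $\partial K$.

If $K$ is smooth, then $\Sigma_t$ is the support of a unit-regular Brakke flow starting from $\partial K$, by \cite[Theorem E.2]{CCMS}. By the local regularity theorem \cite{White05}, this flow is smooth up to $t=0$ near $\partial K\setminus\{0\}$. In particular, $\Sigma$ is smoothly asymptotic to $\partial K$.

In general, a partition of unity on the sphere gives $\theta>0$ and a smooth unit vector field $V$ on a conical neighborhood of $\partial K\setminus\{0\}$, homogeneous of degree zero, such that $\langle\nu,V\rangle\ge2\theta$ almost everywhere on $\partial K$. Here $\nu$ is the outer normal. Average the characteristic function of $K$ over small rotations, and take superlevel sets at small regular values. This yields smooth cones $K_j\supset K$ with $K_j\to K$ and $\langle\nu,V\rangle\ge\theta$ on $\partial K_j$.

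\begin{lemma}\label{end lem}
Outside a large ball, $\Sigma$ is smooth, $G$ lies on exactly one side of it, and its outer normal satisfies $\langle\nu,V\rangle\ge\theta/2$. In this region $A$ and its derivatives are bounded, and $\Sigma$ has a uniform collar. The ends of $\Sigma$ correspond to the components of $\partial K\cap\Sphere^n$.
\end{lemma}

\begin{proof}
Let $G^{(j)}=F_1(K_j)$ and $\Sigma^{(j)}=\partial G^{(j)}$. Call a point of $\Sigma^{(j)}$ \emph{good} if it is regular, $G^{(j)}$ lies on exactly one side, and $\langle\nu,V\rangle>\theta/2$. The other points form a compact set, since $K_j$ is smooth. We claim that these sets are uniformly bounded.

If not, pick points $x_j$ of maximal norm $R_j\to\infty$ in them, with $V(x_j)\to e$. For $0<t<1$, the hypersurface $\sqrt t\,\Sigma^{(j)}$ is good in the ball of radius $(1-\sqrt t)R_j$ about $x_j$. So it is a single Lipschitz graph in the direction $e$, with uniform Lipschitz constant, on balls about $x_j$ whose radii tend to infinity.

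By the interior estimates of \cite{EH91}, a subsequence of the flows $\sqrt t\,\Sigma^{(j)}-x_j$ converges smoothly, with multiplicity one, for $0<t<1$. The limit is a flow of entire Lipschitz graphs. It starts from the limit of $\partial K_j-x_j$, on which $\langle\nu,e\rangle\ge\theta$. This inequality is preserved, and the limit flow extends smoothly to all $t>0$.

By Theorem \ref{struct}, the approximating flows are integral Brakke flows. Their localized Gaussian density ratios near $(0,1)$, at a small fixed scale, are close to one. The local regularity theorem \cite{Brakke,White05} shows that the convergence is smooth up to $t=1$ near the origin. So $x_j$ is good for large $j$, a contradiction.

Outside a fixed ball, each $G^{(j)}$ is therefore a uniformly Lipschitz subgraph on balls of radius $c|x|$ about its boundary points $x$. The same holds for the flows at times in $[\frac12,1]$. So \cite{EH91} bounds the curvature and its derivatives uniformly. Since $G\subset G^{(j)}$ and $G^{(j)}\to G$ locally, all of this passes to $G$. The remaining claims follow from this local graph structure, because $\Sigma$ stays within bounded distance of $\partial K$.
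\end{proof}

\begin{lemma}\label{resc lem}
$K$ is stable after rescaling.
\end{lemma}

\begin{proof}
Otherwise there are $x_j$ with $u(x_j,1)\to0$ and $d(x_j,1)\ge\epsilon>0$. Then $|x_j|\to\infty$, while $\dist(x_j,\partial K)$ is bounded. Let $\tilde u$ solve \eqref{lsf} with the signed distance to $\partial K$, negative in $K$, as initial data. Then $u=\max\{\tilde u,0\}$.

Along a subsequence, $K-x_j$ converges to an entire Lipschitz subgraph in some direction $e$, and $\tilde u(\cdot+x_j,\cdot)$ converges to a solution $v$ with $v(0,1)=0$. Initially $\partial_ev\ge c>0$, and comparison preserves this. So $v(-\frac\epsilon2e,1)<0$. Hence $x_j-\frac\epsilon2e\in G$ for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{mu lem}
Let $\Sigma$ be smooth and $\mu<\lambda(\Sigma)$. Then there is a smooth function $\phi$ on $\Sigma$, comparable to $(1+|x|)^{-2\mu}$, with $(\cL+\mu)\phi\le0$ and $|\nabla\phi|+|\nabla^2\phi|\le C\phi$.
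\end{lemma}

\begin{proof}
We have $\cL\nu=0$. For a function $k$ on $\R^{n+1}$, the expander equation gives $\cL_0k=\tr_\Sigma D^2k+\frac12\langle x,Dk\rangle$. By Lemma \ref{end lem}, $\omega=\langle\nu,V\rangle$ thus satisfies $\cL\omega=O(|x|^{-1})$. For
\[
\phi_\infty=\omega\,|x|^{-2\mu}\big(1+|x|^{-1/2}\big)
\]
we obtain, near infinity,
\[
(\cL+\mu)\phi_\infty=|x|^{-2\mu}\big(-\tfrac14\omega|x|^{-1/2}+O(|x|^{-1})\big)<0 .
\]
Extend $\phi_\infty$ to a positive smooth function on $\Sigma$. Choose $0\le\chi\in C_c^\infty(\Sigma)$ with $(\cL+\mu)\phi_\infty\le\chi$.

On an exhaustion of $\Sigma$, solve $(\cL+\mu)\zeta_j=-\chi$ with zero boundary values. Since $\mu<\lambda(\Sigma)$, the $\zeta_j$ exist, are nonnegative, and are bounded in the weighted $L^2$ space. Hence they are locally uniformly bounded. The maximum principle, applied to $\zeta_j/\phi_\infty$ outside a fixed compact set, gives $\zeta_j\le C\phi_\infty$.

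Let $\zeta$ be a subsequential limit and put $\phi=\phi_\infty+\zeta$. The derivative bounds for $\zeta$ follow from \eqref{scaling} and interior parabolic estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip thm}]
(i) Necessity follows from Theorem \ref{main} and Lemma \ref{phi lem}. For sufficiency, condition (c) is provided by Lemmas \ref{end lem} and \ref{resc lem}, and by Lemma \ref{mu lem} with $\mu=0$.

(ii) By Theorem \ref{struct}, $\mu>-\frac12$. Choose a smooth connected domain $D\Subset\Sigma$ on which the first Dirichlet eigenvalue $\mu'$ of $-\cL$ is less than $\mu$. Let $\varphi>0$ be the eigenfunction. For $p\in(1,2)$ close to $1$, the function
\[
(\cL+\mu)\varphi^p=\big(\mu-p\mu'-(p-1)|A|^2\big)\varphi^p+p(p-1)\varphi^{p-2}|\nabla\varphi|^2
\]
is positive in $D$. By Hopf's lemma it tends to infinity at $\partial D$. So for small $\vartheta>0$, the function $w_0=\varphi^p-\vartheta$ is positive somewhere, and $(\cL+\mu)w_0\ge c>0$ on the compact set $\{w_0\ge0\}$.

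Let $w=\epsilon t^{-\mu}w_0(y/\sqrt t)$ for $t\ge1$, and
\[
Y_t=G_t\cup\{y+r\nu:y\in\sqrt t\,D,\ 0<r\le w(y,t)\}.
\]
On $\partial Y_t\setminus G_t$, Lemma \ref{expand} gives
\[
P(d-w)\ge c\,\epsilon t^{-\mu-1}-C\epsilon^2t^{-2\mu-3/2}>0
\]
for small $\epsilon$. Hence $Y_t$ is a weak set flow. For large $R$ we have $Y_1\subset F_1(K\cup\overline{B_R})$, so $Y_t\subset F_t(K\cup\overline{B_R})$ for all $t\ge1$. Dilating by $1/R$ proves (ii).

(iii) Take $\phi$ from Lemma \ref{mu lem}, the corresponding $\epsilon_0$ from Lemma \ref{comp lem}, and $t_0$ as in \eqref{t0}. It suffices to show that $d=O(|x|^{-2\mu})$ on $F_{t_0}(X)$. Indeed, Lemma \ref{comp lem} then applies to a large multiple of $t^{-\mu}\phi(y/\sqrt t)$.

For $0\le t\le t_0$ and large $R$, the flow $\Sigma_t\setminus B_R$ is smooth with bounded geometry. Comparison with large spheres shows that $d\to0$ on $F_t(X)$ as $|x|\to\infty$, uniformly in this time interval. In particular, we may assume that $d$ is as small as we like on $F_t(X)\setminus B_R$. Put
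\[
W=e^{\Lambda t}\big(c_1|y|^{-2\mu}+\delta\big),\qquad\delta>0 .
\]
For large $\Lambda$ we have $JW\ge W$, and $|\nabla W|+|\nabla^2W|\le CW$. For large $c_1$ we have $d<W$ on the part of the flow where $t=0$ or $|x|=R$. At a first contact of $d-W$, Lemma \ref{expand} would give $0\le-W+CW^2$. This is impossible, since $W=d$ is small there. Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Mean Convex Cones}\label{mc sec}

We first justify the remark in Definition \ref{def} (ii). Let $K$ be smooth, with $\vec H$ pointing weakly out of $K$. Only test functions at the origin need attention. Suppose that $f|_K$ has a local maximum at $0$, with $e=Df(0)\ne0$. Then $K\cap\Sphere^n$ lies in the hemisphere $\{\langle x,e\rangle\le0\}$.

Consider the smallest concentric cap that contains $K\cap\Sphere^n$. At a touching point, the sign of $\vec H$ forces this cap to be the whole hemisphere. The strong maximum principle then gives $e^\perp\subset K$. Hence $\tr_{e^\perp}D^2f(0)\le0$, as required. In particular, no half-space condition as in \cite{CS} is needed.

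\begin{proof}[Proof of Theorem \ref{mc thm}]
We have $K\subset G_t$ for all $t$. By the semigroup property, $G_t$ increases with $t$. So $G$ is star-shaped with respect to the origin.

By Theorem \ref{struct} and Lemma \ref{end lem}, $\sing\Sigma$ is compact and has zero capacity in $\Sigma$. That is, there are cutoff functions $\eta_k$, vanishing near $\sing\Sigma$, with $\eta_k\to1$ on $\reg\Sigma$ and $\int|\nabla\eta_k|^2\to0$. Testing with $v\eta_k^2$ gives the following fact.

\smallskip
\noindent$(*)$ \emph{If $v\ge0$ is bounded and locally Lipschitz on $\reg\Sigma$, has bounded support, and satisfies $\cL_0v\ge0$ weakly, then $v$ is locally constant.}
\smallskip

Applying $(*)$ to $|x|^2$ shows that $\reg\Sigma$ has no bounded component. As $\Sigma$ has one end, $\reg\Sigma$ is connected, and $G$ lies on exactly one side of it. Let $\nu$ be the outer normal and $h=\langle x,\nu\rangle$. Star-shapedness gives $h\ge0$. Since $h/2$ is the speed of the flow at $t=1$, \eqref{scaling} gives $(\cL+\frac12)h=0$. So either $h>0$ or $h\equiv0$.

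\emph{Case 1: $h>0$.} Let $R$ be large and $0<c<\min_{\Sigma\cap\partial B_R}h$. Apply $(*)$ to $(c-h)_+$ in $B_R$, extended by zero. We get $c\le h\le R$ on $B_R\cap\reg\Sigma$. By Lemma \ref{smooth lem}, $\Sigma$ is smooth. The positive function $h$ shows that $\lambda(\Sigma)\ge\frac12$. So $K$ is stable by Theorem \ref{lip thm}.

We show that (ii) cannot hold in this case. Suppose that $\partial K$ is a minimal cone, smooth outside the origin. Near $\partial K\setminus\{0\}$, the flow $\Sigma_t$ is smooth up to $t=0$, and all its time derivatives vanish at $t=0$. By scaling, $\Sigma$ approaches $\partial K$ faster than any power of $|x|$. Hence
\[
m(R):=\cH^n\big((G\setminus K)\cap\partial B_R\big)\to0\quad\text{as}\quad R\to\infty.
\]
The hypersurfaces $\Sigma_t$ foliate the complement of $K$, and their unit normal field has negative divergence. Apply the divergence theorem in $(G\setminus G_t)\cap B_R$ and let $t\to0$. For large $R$ we obtain
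\[
\cH^n(\Sigma\cap B_R)\le\cH^n(\partial K\cap B_R)-c_0+m(R),
\]
with $c_0>0$ independent of $R$. Once $2m(R)<c_0$, replacing $K$ by $K\cup(G\cap B_R)$ decreases perimeter. So (ii) fails.

\emph{Case 2: $h\equiv0$.} Outside a ball, $\Sigma$ is a smooth cone within bounded distance of $\partial K$, so it agrees with $\partial K$ there. Thus $\partial K$ is minimal, and smooth outside the origin. The set $\partial K\setminus(\{0\}\cup\sing\Sigma)$ is connected, and so is $\reg\Sigma\setminus\{0\}$. Analytic continuation gives $\Sigma=\partial K$. As the complement of $K$ is connected, $G=K$.

By Theorem \ref{struct}, $K$ minimizes the weighted perimeter among its enlargements. Blowing up at the origin, we get the same for Euclidean perimeter. If $\partial K$ is a hyperplane, then $K$ is stable and (ii) fails. Otherwise (ii) holds and $\Sigma$ is singular. Then $n\ge7$, and $K$ is not stable by Theorem \ref{main}.
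\end{proof}

\section{Double Cones}\label{ex sec}

\begin{proof}[Proof of Theorem \ref{ex thm}]
Let $I=\{a>0:0\in F_1(K_a)\}$. By continuous dependence, $I$ is closed in $(0,\infty)$. It is bounded, because $K_a$ tends to a line as $a\to\infty$, and a line vanishes instantly.

Next, $I$ contains all small $a$; compare \cite{AIC}. For $K=K_a$, comparison with graphs shows that $|z|\le a(|x'|^2+2nt)^{1/2}$ on $\Omega_t$. Let $s>0$, and consider $f=t+nz^2-|x'|^2$ on $\{u\ge s\}$. For small $a$, it is negative at $t=0$ and near spatial infinity. At a first contact we would have $|x'|^2\ge t$, hence $|z|\le Ca|x'|$ and $Pf=-1+O(a^2)<0$. So $f<0$ on $\{u>0\}$. As $f(0,1)=1$, we get $a\in I$.

Let $a_*=\max I$, and let $G$ and $\Sigma$ belong to $K_{a_*}$. By rotational symmetry and Theorem \ref{struct}, singular points of $\Sigma$ lie on the axis. A tangent cone at such a point is a rotationally symmetric minimal cone, hence a hyperplane. So $\Sigma$ is smooth.

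If $0\in\Sigma$, the symmetries would force $\Sigma$ to contain a piece of $\{z=0\}$, and then all of it by analyticity. This is impossible, since $\Sigma$ stays near $\partial K_{a_*}$. So $0$ is an interior point of $G$.

Suppose that $\lambda(\Sigma)>-\frac12$. Lemma \ref{mu lem} gives $\phi$, comparable to $1+|x|$, with $(\cL-\frac12)\phi\le0$. By the maximum principle for $v/\phi$, every solution $v=o(|x|)$ of $(\cL-\frac12)v=0$ vanishes.

Bernstein and Wang \cite[Theorem 1.1]{BW} show that the map from asymptotically conical expanders to their cones is smooth and Fredholm of index zero. The kernel of its differential consists of the Jacobi fields that fix the cone. So this map is a local diffeomorphism at $\Sigma$. For $a$ slightly larger than $a_*$, there is thus an expander near $\Sigma$ that is asymptotic to $\partial K_a$. It bounds a region $Z\ni0$ for which $\sqrt t\,Z$ is a weak set flow starting from $K_a$. Then $a\in I$, a contradiction. Hence $\lambda(\Sigma)=-\frac12$.

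Finally, suppose that there are stable cones $K^{(j)}$ with $K_{a_*}\subset K^{(j)}\subset K_{a_j}$ and $a_j\uparrow a_*$. Their expanders $\Sigma^{(j)}$ are smooth, and $\lambda(\Sigma^{(j)})>0$ by Lemma \ref{phi lem}. The sets $F_1(K^{(j)})$ contain $G$ and converge locally to $G$. So $\Sigma^{(j)}\to\Sigma$ locally in the Hausdorff sense. By Theorem \ref{struct} and the Schoen--Simon theorem, the convergence is smooth, possibly with several sheets. Lifting test functions to these sheets gives $\lambda(\Sigma)\ge0$, a contradiction.
\end{proof}

\appendix

\section{The Expander of an Arbitrary Cone}\label{app}

Let $g=e^{|x|^2/(2n)}\delta$. Its minimal hypersurfaces are the expanders. We write $P_g$ and $\Vol_g$ for its perimeter and volume. The density of $P_g$ is $m=e^{|x|^2/4}$, and that of $\Vol_g$ is at least $m$.

We use the theorem of Schoen and Simon \cite[Theorems 1--3]{SS} in the following form; see also the discussion in \cite{BChW}. Consider a sequence of embedded hypersurfaces in a ball, with smoothly converging metrics. Assume that they have locally bounded area, singular sets of dimension at most $n-7$, and constant mean curvatures tending to zero. Assume also that their regular parts are stable for all compactly supported variations of the corresponding functional.

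Then a subsequence converges, as varifolds and locally in the Hausdorff sense, to a stable minimal hypersurface whose singular set has dimension at most $n-7$. Near each regular point of the limit, the hypersurfaces are eventually finite unions of smooth graphs, and these converge smoothly. A set of negative dimension is understood to be empty.

\begin{theorem}\label{struct}
For every closed cone $K$, the set $\Sigma$ is a stable minimal hypersurface for $g$ whose singular set has dimension at most $n-7$, and $\cH^n(\Sigma\cap B_R)\le C(n,R)$. Moreover, $G$ minimizes $P_g$ among its compactly supported enlargements.
\end{theorem}

\begin{proof}
Call a closed set $Z\subset\R^{n+1}$ a \emph{subsolution} if
\[
Qf:=\tr_{Df^\perp}D^2f+\tfrac12\langle x,Df\rangle\le0
\]
at every local maximum of $f|_Z$ with $Df\ne0$. This is equivalent to $\sqrt t\,Z$ being a weak set flow for $t>0$. So $G$ is a subsolution. By maximality of the level set flow,
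\begin{equation}\label{maximal}
\text{if $Z\supset G$ is a subsolution and $Z\setminus G$ is bounded, then $Z=G$.}
\end{equation}

Write $d=\dist(\cdot,G)$. Let a smooth $f$ touch $d$ from below at $x_0\in\Omega$, and let $y_0\in G$ be nearest to $x_0$. Then $Df(x_0)=(x_0-y_0)/d(x_0)$, and $D^2f(Df,Df)\le0$ at $x_0$. Moreover, $f(\cdot+x_0-y_0)|_G$ has a local maximum at $y_0$. Hence $\Delta f+\frac12\langle x,Df\rangle\le\frac12d$ at $x_0$. Since $d$ is locally semiconcave in $\Omega$, it follows that
\[
\dv(m\,Dd)\le\tfrac12m\,d\quad\text{in }\Omega
\]
in the sense of distributions. Now $|Dd+Dv|\ge|Dd|+\langle Dd,Dv\rangle$ almost everywhere in $\Omega$. For smooth $v\ge0$ with compact support in $\Omega$, we deduce
\begin{equation}\label{calib}
\int m\big(|D(d+v)|-|Dd|\big)\ge-\frac12\int m\,d\,v .
\end{equation}
By mollification, this extends to nonnegative $v\in BV$ with compact support in $\Omega$.

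Fix a ball $B$. All perimeters and volumes below are taken in a larger concentric ball. Let $s>0$ be small and such that $G^s$ has locally finite perimeter. Let $E=E_s$ minimize $P_g(E)-s\Vol_g(E)$ among all sets with
\[
G^{s/4}\subset E,\qquad E\setminus B=G^s\setminus B .
\]

\emph{Step 1: $G^s\subset E$ up to a null set.} For almost every $\sigma<s$, compare $E$ with $E\cup G^\sigma$ and use the submodularity of perimeter. This gives
\[
P_g(G^\sigma\cap E)-P_g(G^\sigma)\le P_g(E)-P_g(E\cup G^\sigma)\le-s\Vol_g(G^\sigma\setminus E).
\]
Next apply \eqref{calib} to $v=(s-d)_+\chi_{\R^{n+1}\setminus E}$. For $\sigma<s$, the sublevel sets of $d+v$ are $G^\sigma\cap E$. For $\sigma\ge s$ they are $G^\sigma$. The coarea formula yields
\[
\int_0^s\big(P_g(G^\sigma\cap E)-P_g(G^\sigma)\big)\,d\sigma\ge-\frac s2\int_0^s\Vol_g(G^\sigma\setminus E)\,d\sigma .
\]
The two inequalities together force $\Vol_g(G^s\setminus E)=0$.

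Thus the obstacle is not active, and $E_s$ is a local minimizer in $B$. By the standard regularity theory \cite{Maggi}, $\partial E_s\cap B$ is a stable hypersurface of constant mean curvature $s$, smooth outside a set of dimension at most $n-7$. Comparison with $E_s\cup B'$, for balls $B'\Subset B$, gives area bounds that are independent of $s$ and $K$.

\emph{Step 2: $E_s\to G$.} Identify $E_s$ with the support of its volume measure. Suppose that $f|_{E_s}$ has a strict local maximum at $x_0\notin G^s$, with $Df(x_0)\ne0$. Then the level set of $f$ has $g$-mean curvature at most $s$ at $x_0$. Otherwise, by the divergence theorem, removing $\{f>f(x_0)-\epsilon\}$ from $E_s$ near $x_0$ would lower the functional. This removal is admissible also when $x_0\in\partial B$.

Let $Z$ be a local Hausdorff limit of $E_s$ along a sequence $s\to0$. Then $G\subset Z\subset G\cup\overline B$. By what we just proved, $Z$ satisfies the subsolution condition at points of $Z\setminus G$. It satisfies it at points of $G$ because $G$ does. So $Z=G$ by \eqref{maximal}.

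\emph{Step 3: conclusion.} We have $G\subset E_s\to G$ and $\partial E_s\subset\Omega$. Hence $\partial E_s\to\Sigma$ locally in $B$, in the Hausdorff sense. The Schoen--Simon theorem gives the first assertions.

Finally, let $G\subset F$ with $F\setminus G\Subset B$. Minimality gives $P_g(E_s)\le P_g(E_s\cup F)$, and so $P_g(E_s\cap F)\le P_g(F)$. Since $E_s\cap F\to G$ in $L^1_{loc}$, lower semicontinuity yields $P_g(G)\le P_g(F)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43} (1996), 693--737.

\bibitem{AIC} S. Angenent, T. Ilmanen, and D. Chopp, \emph{A computed example of nonuniqueness of mean curvature flow in $\R^3$}, Comm. Partial Differential Equations \textbf{20} (1995), 1937--1958.

\bibitem{BChW} C. Bellettini, O. Chodosh, and N. Wickramasekera, \emph{Curvature estimates and sheeting theorems for weakly stable CMC hypersurfaces}, arXiv:1802.08928.

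\bibitem{BCW} J. Bernstein, L. Chen, and L. Wang, \emph{Existence of monotone Morse flow lines of the expander functional}, arXiv:2404.08541.

\bibitem{BW} J. Bernstein and L. Wang, \emph{The space of asymptotically conical self-expanders of mean curvature flow}, Math. Ann. \textbf{380} (2021); arXiv:1712.04366.

\bibitem{Brakke} K. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{CKN} A. Cesaroni, H. Kr\"oner, and M. Novaga, \emph{Anisotropic mean curvature flow of Lipschitz graphs and convergence to self-similar solutions}, arXiv:2105.06359.

\bibitem{CGG} Y.-G. Chen, Y. Giga, and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

\bibitem{CCMS} O. Chodosh, K. Choi, C. Mantoulidis, and F. Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024); arXiv:2003.14344.

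\bibitem{CDHS} O. Chodosh, J. M. Daniels-Holgate, and F. Schulze, \emph{Mean curvature flow from conical singularities}, Invent. Math. \textbf{238} (2024); arXiv:2312.00759.

\bibitem{CS} J. Clutterbuck and O. C. Schn\"urer, \emph{Stability of mean convex cones under mean curvature flow}, Math. Z. \textbf{267} (2011); arXiv:0811.0259.

\bibitem{Ding} Q. Ding, \emph{Minimal cones and self-expanding solutions for mean curvature flows}, Math. Ann. \textbf{376} (2020); arXiv:1503.02612.

\bibitem{Ecker} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

\bibitem{EH89} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. \textbf{130} (1989), 453--471.

\bibitem{EH91} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991), 547--569.

\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. \textbf{33} (1991), 635--681.

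\bibitem{Guo} S.-H. Guo, \emph{Asymptotic behavior and stability of mean curvature flow with a conical end}, arXiv:1909.06601.

\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. \textbf{362} (1985), 102--129.

\bibitem{HW} O. Hershkovits and B. White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, arXiv:1809.03026.

\bibitem{Ilm} T. Ilmanen, \emph{Lectures on mean curvature flow and related equations}, Trieste notes; arXiv:2601.21952.

\bibitem{LS} B. S. Lambert and O. C. Schn\"urer, \emph{Instability of mean curvature flow in expander coordinates}, arXiv:2610.32819.

\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

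\bibitem{St} N. Stavrou, \emph{Selfsimilar solutions to the mean curvature flow}, J. Reine Angew. Math. \textbf{499} (1998), 189--198.

\bibitem{Wang} Z. Wang, \emph{Mean convex smoothing of mean convex cones}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2202.07851.

\bibitem{White00} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{13} (2000), 665--695.

\bibitem{White05} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. \textbf{161} (2005), 1487--1519.

\end{thebibliography}

\end{document}
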